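\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Stochastic Wave Equations with Localized Controls:\\
Backward Uniqueness and Null Controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} It has been an open question whether the wave equation with multiplicative white noise is null or approximately controllable by boundary or localized controls. The answer is negative in every dimension and for every control time. If the noise coefficient stays away from zero on an open set where no control acts, then a solution which vanishes on that set at the terminal time vanishes there at all earlier times. The coefficients need only be bounded and adapted. When they are smooth in space, a stability estimate holds independently of the controls, and approximate null controllability fails as well. For an internal control and a deterministic Lipschitz noise coefficient $b(x)$, a necessary and sufficient condition for null controllability follows. The proofs use an indefinite Lyapunov operator supported in a slowly expanding ball.

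\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 93B05, 60H15, 35L05, 35B60.

\medskip
\noindent{\bf Keywords.} Stochastic wave equation, null controllability, approximate controllability, Lyapunov operator, backward uniqueness.

\section{Introduction}

Let $G\subset\R^d$ be a bounded domain with smooth boundary, and let $G_0\subseteq G$ be open, possibly empty. Our subject is the controlled equation
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
dy_t=(\Delta y+ay+\one_{G_0}u_1)\,dt+(by+\one_{G_0}u_2)\,dW(t)&\text{in }(0,T)\times G,\\[1mm]
y=u_3&\text{on }(0,T)\times\partial G,\\[1mm]
y(0)=y_0,\qquad y_t(0)=y_1&\text{in }G.
\end{array}\right.
\end{equation}
Here $W$ is a scalar Brownian motion, $a$ and $b$ are bounded adapted random fields, and the controls $u_1,u_2,u_3$ are adapted and square integrable in all variables. A deterministic state $(y_0,y_1)$ is {\it null controllable} if some controls give $y(T)=y_t(T)=0$ almost surely. It is {\it approximately null controllable} if $(y(T),y_t(T))$ can be made arbitrarily small in mean square. The system is said to have one of these properties if every state has it. Approximate controllability, that is, density of the reachable states, implies approximate null controllability.

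For the deterministic wave equation, null controllability holds under geometric conditions on the control region and the time (\cite{Lions,BLR}). In the stochastic case, L\"u and Zhang \cite{LZ19} proved that \eqref{sys} is never exactly controllable. They obtained exact controllability for a refined model, with a boundary control and two diffusion controls acting on all of $G$. They also asked whether fewer controls suffice for null or approximate controllability of stochastic wave equations; see as well the open problems in \cite{LuICM}. A diffusion control on all of $G$ can cancel the noise, so the question is what happens when the noise is active where no control is. The parallel question for the heat equation has seen recent progress: a positive result for analytic noise coefficients in \cite{LW}, and a one-dimensional counterexample in \cite{HL}. We know of no earlier answer for \eqref{sys}.

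We show that for waves the failure is general, and occurs even for constant coefficients. Suppose that $|b|$ is bounded below on some ball $O\subset G\setminus\overline{G_0}$, however small. Then no state which is nonzero on $O$ is null controllable, whatever $T$ is. If $a$ and $b$ are smooth in $x$ on $O$, no such state is approximately null controllable, even in a negative Sobolev norm (Theorem \ref{neg}). In the other direction, let $a$ be deterministic and let $b=b(x)$ be Lipschitz. If $b$ vanishes outside $G_0$, then the single control $u_1$ is enough whenever it is enough for the equation without noise. This gives a necessary and sufficient condition (Theorem \ref{iff}).

Behind the negative results is a local theorem with no boundary condition: the terminal state on $O$ determines the solution on the whole cylinder $[0,T]\times O$ (Theorem \ref{main}). Without noise, it determines the solution only in a cone.

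We frame our weighted estimate using a notion taken from Yong's work on forward-backward evolution equations \cite{Yong}. There, a priori estimates come from a {\it Lyapunov operator}: a time-dependent, indefinite, self-adjoint block operator whose quadratic form is monotone along solutions and has suitable signs at the end points. After multiplication by a steep spatial weight, the wave equation becomes a forward-backward system, and we construct a similar operator for it. We do not need the continuation argument of \cite{Yong}.

Several other ingredients are known. The quadratic form is of the kind that appears in Carleman identities (\cite{Hor}, and \cite{Zhang} for stochastic waves). Estimating the initial velocity of a wave with zero initial displacement in this way goes back to Bukhgeim and Klibanov \cite{BK}, and the geometry is related to that of \cite{IK}. The favorable sign of the It\^o term was used in \cite{LZ15} to recover a random source from terminal and boundary data. The closest work is that of Liao and L\"u \cite{LL}, where nondegenerate noise restores unique continuation across characteristic surfaces. For controllability we must continue along timelike surfaces of arbitrarily small speed. For approximate controllability we must also do so with no a priori bound on the solution, since the controls are arbitrary. We achieve this by treating the response to each increment of the noise separately, with a weight adapted to the time of that increment and vanishing at the edge of a ball.

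Section 2 reduces the stochastic equation to deterministic impulse responses. Section 3 explains the forward-backward structure. The Lyapunov operator is constructed in Section 4, and the resulting estimate is extended to negative Sobolev norms in Section 5. The local theorem is proved in Section 6 and the controllability results in Section 7. Sections 8 and 9 contain examples and remaining questions.

\section{Preliminaries}

Let $(\Omega,\mathcal F,\F,\mathbb P)$ satisfy the usual conditions, with $\F=\{\mathcal F_t\}$, and let $W$ be an $\F$-Brownian motion. For a separable Hilbert space $H$, we denote by $L^2_\F(0,T;H)$ the space of square integrable progressively measurable processes. We write $\Box=\partial_t^2-\Delta$ and $B_r=\{|x|<r\}$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ denote the $L^2$ norm and the duality pairing in $x$. The space $H^{-m}(O)$ is the dual of $H^m_0(O)$. For an integer $m\ge0$, set
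$$\cE_{m,r}(p_0,p_1)=\|p_0\|^2_{H^{1-m}(B_r)}+\|p_1\|^2_{H^{-m}(B_r)}.$$

\begin{definition}
Let $O\subset\R^d$ be bounded and open, and let $f,g\in L^2_\F(0,T;L^2(O))$. A {\it local solution} of
\begin{equation}\label{loc}
dy_t=(\Delta y+f)\,dt+g\,dW\qquad\text{in }(0,T)\times O
\end{equation}
is an adapted pair $(y,y_t)\in C([0,T];L^2(\Omega;L^2(O)\times H^{-1}(O)))$ such that, for $0\le t_0<t_1\le T$ and $\zeta\in C_c^\infty([t_0,t_1]\times O)$, almost surely
\begin{equation}\label{weak}
\Big[\la y_t,\zeta\ra-\la y,\zeta_t\ra\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\la y,\Box\zeta\ra dt
=\int_{t_0}^{t_1}\la f,\zeta\ra dt+\int_{t_0}^{t_1}\la g,\zeta\ra dW.
\end{equation}
\end{definition}

For $(y_0,y_1)\in L^2(G)\times H^{-1}(G)$, system \eqref{sys} has a unique solution with this regularity on $G$. One subtracts the pathwise solution of the free wave equation with data $(y_0,y_1,u_3)$, given by \cite{LLT}, and solves for the remainder in the energy space. On any open $O\subseteq G\setminus\overline{G_0}$ it is a local solution with $f=ay$ and $g=by$, whatever the controls are.

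Two hypotheses on a local solution will be used.

\medskip
{\bf(H1)} For each compact $O'\subset O$ there is a constant $M$ such that $|y|+|f|\le M|g|$ almost everywhere on $(0,T)\times O'\times\Omega$.

\medskip
{\bf(H2)} One has $f=ay$ and $g=by$, where $a,b$ are adapted and $C^\infty$ in $x$. On each compact subset of $O$, the functions $1/b$, $\partial_x^\alpha a$ and $\partial_x^\alpha b$ are bounded uniformly in $(t,\omega)$, for every $\alpha$.

\begin{definition}
Let $s<\delta$. An {\it impulse response} on $[s,\delta]$ is a tuple $(w,F,\gamma,p_0,p_1)$, with $w,F\in L^2((s,\delta)\times B_3)$, $\gamma,p_0\in L^2(B_3)$ and $p_1\in H^{-1}(B_3)$, such that for all $\zeta\in C_c^\infty([s,\delta]\times B_3)$,
\begin{equation}\label{imp}
\la p_1,\zeta(\delta)\ra-\la p_0,\zeta_t(\delta)\ra+\int_s^\delta\la w,\Box\zeta\ra dt=\int_s^\delta\la F,\zeta\ra dt+\la\gamma,\zeta(s)\ra.
\end{equation}
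\end{definition}

This is the weak form of $\Box w=F$, with $(w,w_t)=(0,\gamma)$ at time $s$ and $(w,w_t)=(p_0,p_1)$ at time $\delta$.

Let $D:L^2(\Omega;H)\to L^2_\F(0,\delta;H)$ be the adjoint of the It\^o integral:
$$\E\int_0^\delta(D_sZ,h(s))_H\,ds=\E\Big(Z,\int_0^\delta h\,dW\Big)_H,\qquad h\in L^2_\F(0,\delta;H).$$
By the It\^o isometry, $D$ is a contraction and $D\int_0^\delta h\,dW=h$. If $Z$ is $\mathcal F_t$-measurable, then $D_sZ=0$ for a.e.\ $s>t$. Also, $D$ commutes with deterministic bounded linear maps between Hilbert spaces. Hence every deterministic continuous Hilbert seminorm $\mathcal N$ on $H$ satisfies
\begin{equation}\label{bessel}
\E\int_0^\delta\mathcal N(D_sZ)^2ds\le\E\,\mathcal N(Z)^2.
\end{equation}

\begin{proposition}\label{reduce}
Let $y$ be a local solution in $(0,\delta)\times B_3$. Regard $y$ and $f$ as random variables with values in $L^2((0,\delta)\times B_3)$. Then for a.e.\ $(s,\omega)$,
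$$\big(D_sy,\ D_sf,\ g(s),\ D_s[y(\delta)],\ D_s[y_t(\delta)]\big)$$
is an impulse response on $[s,\delta]$.
\end{proposition}

\begin{proof}
For rational $t'$, the restrictions of $y$ and $f$ to $(0,t')$ are $\mathcal F_{t'}$-measurable. So, for a.e.\ $(s,\omega)$, the functions $D_sy$ and $D_sf$ vanish on $(0,s)\times B_3$. Apply $D$ to \eqref{weak} with $[t_0,t_1]=[0,\delta]$. The terms at time $0$ disappear, and the stochastic integral becomes $\la g(s),\zeta(s)\ra$. This gives \eqref{imp}, outside one null set, for a countable dense family of test functions. By continuity it holds for all of them.
\end{proof}

\section{The Forward-Backward Structure --- A Brief Description}

This section is motivation and is not used in the proofs. Take $O=\R^d$ and $p\in\R^d$. Let $\hat y,\hat f,\hat g$ be the Fourier transforms of $e^{p\cdot x}y$, $e^{p\cdot x}f$, $e^{p\cdot x}g$ at a frequency $\xi$. Choose $\lambda$ with $\lambda^2=(i\xi-p)\cdot(i\xi-p)$ and $\operatorname{Re}\lambda\ge0$. Then $z_\pm=\hat y_t\pm\lambda\hat y$ satisfy
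$$dz_\pm=(\pm\lambda z_\pm+\hat f)\,dt+\hat g\,dW.$$
For estimates uniform in $p$, one must solve for $z_-$ forward and for $z_+$ backward. The noise enters both components equally. For $\mu>0$, It\^o's formula gives
$$\frac d{dt}\,e^{2\mu t}\E|z_+|^2\ge e^{2\mu t}\,\E\Big(|\hat g|^2-\frac1{2\mu}|\hat f|^2\Big).$$
If $z_+(T)=0$, then $g$ is small compared with $f$ in the norm with weight $e^{\mu t+p\cdot x}$, as soon as $\mu$ is large. If also $|f|\le M|g|$, this forces $g=0$.

The size of $\mu$ does not depend on $p$, so the level sets of the weight may move as slowly as we like. The task of the next two sections is to obtain a similar estimate with a compactly supported weight.

\section{Lyapunov Operators and a Priori Estimates}

Fix $\e\in(0,1]$ and a smooth function $\psi\ge0$ on $\R^d$ which tends to infinity and has bounded derivatives of orders one to four. Fix $K\ge1$ bounding the operator norm of the Hessian $\nabla^2\psi$. Let
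\begin{equation}\label{par}
0<\delta\le\frac{\e}{2K},\qquad c+2\e\delta\le2,\qquad\tau\ge16.
\end{equation}
In this section, constants $C$ depend only on $d,\e,\psi,K$, and not on $c,\delta,\tau$. For $t\in[0,\delta]$, put
$$\rho=c+\e t+Kt^2-\psi(x),\qquad\bar\rho=c+2\e t-\psi(x).$$
Then
\begin{equation}\label{gap}
\e\le\rho_t\le2\e,\qquad\rho+\frac{\e t}2\le\bar\rho\le2.
\end{equation}
On the set $\{\rho>0\}$, over which all integrals of this section are taken, define
$$\vp=-\frac\tau\rho,\qquad\kappa=\frac\tau{\rho^2},\qquad q=\vp_t^2-|\nabla\vp|^2,\qquad n=\Box\vp-2K\kappa.$$
We have $\vp_t\ge\e\kappa$, $\kappa\ge\tau/4$ and $\rho^{-1}\le\kappa$. Space-time derivatives satisfy
\begin{equation}\label{der}
|\partial^k\vp|\le C\kappa\rho^{1-k},\qquad|\partial^k\kappa|\le C\kappa\rho^{-k},\qquad1\le k\le4.
\end{equation}
Our Lyapunov operator is
$$\Pi(t)=\begin{pmatrix}-2\operatorname{div}(\vp_t\nabla)+2\vp_tq-n_t&\Gamma^*\\ \Gamma&2\vp_t\end{pmatrix},\qquad\Gamma=-2\nabla\vp\cdot\nabla+n.$$
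Its quadratic form at $(v,v_t)$ is
\begin{equation}\label{Q}
Q(t)=\int\Big[2\vp_t\big(v_t^2+|\nabla v|^2+qv^2\big)-4v_t\nabla\vp\cdot\nabla v+2nvv_t-n_tv^2\Big]dx.
\end{equation}
The form is indefinite wherever $|\nabla\vp|>\vp_t$. It is positive, however, on the states $(0,\gamma)$ that the noise creates.

Call $w$ {\it regular} if $w\in H^2(0,\delta;H^k(\R^d))$ for every $k$. For such $w$, let $v=e^\vp w$, extended by zero to $\{\rho\le0\}$. The factor $e^\vp$ vanishes to infinite order at $\rho=0$. Thus all the integrals below converge, and integration by parts gives no lateral terms. Write
$$Xv=\vp_tv_t-\nabla\vp\cdot\nabla v,\qquad Sv=\Box v+qv,\qquad Av=2Xv+nv.$$

\begin{lemma}\label{ident}
For regular $w$ and a.e.\ $t$,
\begin{equation}\label{id}
Q'(t)=\int\Big[2\,Sv\,Av+4\mathcal H-4K\kappa\big(v_t^2-|\nabla v|^2\big)+\big(2Xq+4K\kappa q-\Box n\big)v^2\Big]dx,
\end{equation}
where $\mathcal H=\vp_{tt}v_t^2-2v_t\nabla\vp_t\cdot\nabla v+\nabla^2\vp(\nabla v,\nabla v)$.
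\end{lemma}

The computation is carried out in the appendix.

\begin{proposition}\label{mono}
For regular $w$ and a.e.\ $t$,
$$Q'(t)\ge\int\Big[(Xv)^2-2e^{2\vp}|\Box w|^2-C\frac{\kappa^3}\rho v^2\Big]dx.$$
\end{proposition}

\begin{proof}
Direct differentiation gives $Sv=Av+e^\vp\Box w+2K\kappa v$. Hence
$$2\,Sv\,Av\ge(Av)^2-(e^\vp\Box w+2K\kappa v)^2\ge2(Xv)^2-2e^{2\vp}|\Box w|^2-(n^2+8K^2\kappa^2)v^2.$$
Next, $Xv=\kappa(\rho_tv_t+\nabla\psi\cdot\nabla v)$ and $d\kappa/d\rho=-2\kappa/\rho$. Therefore
$$\mathcal H=2K\kappa v_t^2-\kappa\nabla^2\psi(\nabla v,\nabla v)-\frac{2\rho}\tau(Xv)^2.$$
Since $\rho\le2$ and $\tau\ge16$,
$$4\mathcal H-4K\kappa\big(v_t^2-|\nabla v|^2\big)\ge4K\kappa v_t^2-\frac{16}\tau(Xv)^2\ge-(Xv)^2.$$
By \eqref{der} and $\rho^{-1}\le\kappa$, each of $n^2$, $\kappa^2$, $|Xq|$, $\kappa|q|$ and $|\Box n|$ is at most $C\kappa^3/\rho$. Insert these bounds into \eqref{id}.
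\end{proof}

The term $\kappa^3\rho^{-1}v^2$ has the wrong sign. It is the price of a weight that vanishes at the edge. When $w(0)=0$, a Hardy inequality absorbs it for small $t$. For larger $t$, it is controlled by the gap between $\rho$ and $\bar\rho$.

\begin{proposition}\label{apriori}
Let $w$ be regular, with $w(0)=0$. Then
\begin{equation}\label{ap}
\tau\int e^{-2\tau/\rho}w_t^2\,dx\Big|_{t=0}
\le C\iint e^{-2\tau/\bar\rho}\big(|\Box w|^2+w^2\big)dx\,dt+C\int\big(w^2+|\nabla w|^2+w_t^2\big)dx\Big|_{t=\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Denote the left side by $L$, and set
$$I=\iint\frac{\kappa^3}\rho v^2,\qquad J=\iint e^{2\vp}|\Box w|^2.$$
Since $w(0)=0$, we have $Q(0)=2\int\vp_te^{2\vp}w_t^2\,dx\ge\e L/2$. Proposition \ref{mono} gives
\begin{equation}\label{step1}
\frac\e2L+\iint(Xv)^2\le Q(\delta)+2J+CI.
\end{equation}
As $\|\kappa v(t)\|=O(t)$, integration by parts yields
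$$2\iint\frac{\kappa v}t\,Xv=\int\frac{\kappa\vp_t}\delta v^2dx\Big|_{t=\delta}+\iint\frac{\kappa\vp_t}{t^2}v^2-\iint\frac{X\kappa+\kappa\Box\vp}t\,v^2.$$
Here $\kappa\vp_t\ge\e\kappa^2$ and $|X\kappa+\kappa\Box\vp|\le C\kappa^2/\rho$. By Young's inequality,
$$\iint\frac{\kappa^2v^2}{t^2}\le C\iint(Xv)^2+C\iint\frac{\kappa^2v^2}{\rho^2}\le C\iint(Xv)^2+CI.$$
Combining this with \eqref{step1}, we find a constant $C_1\ge1$ such that
\begin{equation}\label{step2}
L+\iint\frac{\kappa^2v^2}{t^2}\le C_1\big(|Q(\delta)|+J+I\big).
\end{equation}
The part of $C_1I$ coming from the set $\{C_1\kappa t^2\le\rho\}$ is absorbed by the left side.

On the complement, put $\Lambda=\tau/\rho\ge8$. There $t/\rho>(C_1\Lambda)^{-1/2}$, so \eqref{gap} gives $\bar\rho/\rho\ge1+\frac\e2(C_1\Lambda)^{-1/2}$. Consequently,
$$\frac\tau\rho-\frac\tau{\bar\rho}=\Lambda\Big(1-\frac\rho{\bar\rho}\Big)\ge\frac\e4\Big(\frac\Lambda{C_1}\Big)^{1/2}.$$
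Since $\kappa^3/\rho\le\Lambda^7$, on this set we have
$$\frac{\kappa^3}\rho v^2\le\Lambda^7e^{-\frac\e2(\Lambda/C_1)^{1/2}}e^{-2\tau/\bar\rho}w^2\le Ce^{-2\tau/\bar\rho}w^2.$$
The term $J$ is bounded by the right side of \eqref{ap}, because $\rho\le\bar\rho$. Finally, write $Q(\delta)$ in terms of $w,\nabla w,w_t$. Its coefficients are at most $C\Lambda^ke^{-2\Lambda}$ for a fixed $k$, and so are bounded. Now \eqref{ap} follows from \eqref{step2}.
\end{proof}

\section{Estimates in Negative Sobolev Norms}

Estimate \eqref{ap} will control $y$ in $L^2$ by its terminal value in $H^1$. To iterate it over a long time interval, we need it in all negative Sobolev norms. We obtain it there by convolving with kernels that look only toward the inside of the ball.

Choose a smooth radial function $\psi_0\ge0$, nondecreasing in $|x|$, constant on $B_{1/4}$, and equal to $|x|$ for $|x|\ge1/2$. Let $\eta=1/100$. Cover $\overline{B_2}$ by finitely many balls $U_i=B(x_i,\eta)$, $i\ge1$, and put $U_i'=B(x_i,2\eta)$. Take $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ on $B_2$. Choose smooth functions $\psi_i\ge\psi_0$ with
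$$\psi_i=\psi_0\ \text{ on }U_i,\qquad\psi_i=\psi_0+3\ \text{ outside }U_i'.$$
From now on, $K\ge1$ is a common bound for the Hessians of the $\psi_i$. It depends only on $d$.

Let $e_i=-x_i/|x_i|$, or any unit vector if $x_i=0$. Consider the convex sets
$$\mathcal C_i=\{z:\ |z|\le\eta,\ z\cdot e_i\ge|z|/2\}.$$
Then
\begin{equation}\label{inward}
\psi_0(x+z)\le\psi_0(x),\qquad x\in U_i',\quad z\in\mathcal C_i.
\end{equation}
Indeed, if $|x_i|\le1/5$, both points lie in $B_{1/4}$. Otherwise $|x+z|^2-|x|^2\le(5\eta-|x_i|)|z|\le0$.

Fix an integer $m\ge0$, and parameters
\begin{equation}\label{par2}
0<\e\le1,\qquad0<\delta\le\frac\e{2K},\qquad1+\e\delta\le r\le2-3\e\delta,\qquad\tau\ge16.
\end{equation}
Constants in this section depend only on $d,\e,m$. For $t\in[0,\delta]$ and $x\in B_{r+2\e t}$, put
$$\Theta_t(x)=\exp\Big(-\frac\tau{r+2\e t-\psi_0(x)}\Big),$$
and let $\Theta_t=0$ elsewhere. Define
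$$[h]_t^2=\sum_{|\alpha|\le m}\|\Theta_t^{-1}\partial^\alpha h\|^2,\qquad
|y|_t=\sup\big\{\la y,h\ra:\ h\in C_c^\infty(B_{r+2\e t}),\ [h]_t\le1\big\}.$$
Thus $|\cdot|_t$ is a Hilbert seminorm on $L^2(B_3)$. It is bounded by the $L^2$ norm and is nondecreasing in $t$. For $m=0$ we have $|y|_t=\|\Theta_ty\|$. By the Leibniz rule, and since $\Theta_t\ge e^{-\tau/(\e\delta)}$ on $B_{r-\e\delta}$,
\begin{equation}\label{mult}
|\beta y|_t\le C\|\beta\|_{C^m(\overline{B_2})}|y|_t,\qquad
\|y\|_{H^{-m}(B_{r-\e\delta})}\le e^{\tau/(\e\delta)}|y|_t,
\end{equation}
for every smooth $\beta$.

\begin{lemma}\label{cone}
There are finite measures $k_{i\alpha}$, $|\alpha|\le m$, supported in $\mathcal C_i$, such that the operators $T_{i\alpha}y(x)=\int y(x+z)\,k_{i\alpha}(dz)$ satisfy
\begin{align}
|y|_t&\le C\sum_{i,\alpha}\|\one_{U_i}\Theta_tT_{i\alpha}y\|,\label{low}\\
\|\one_{U_i'}\Theta_tT_{i\alpha}y\|&\le C|y|_t,\label{up}\\
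\|T_{i\alpha}y\|_{L^2(U_i'\cap B_{r+2\e t})}&\le C\|y\|_{H^{-m}(B_{r+2\e t})}.\label{up0}
\end{align}
\end{lemma}

\begin{proof}
For $m=0$, take the Dirac mass $\boldsymbol\delta$. For $m\ge1$ we use Sobolev's representation in a cone, as in \cite{Cal}. Fix $i$, and let $\phi$ be smooth, supported in $m^{-1}\mathcal C_i$, with $\int\phi=1$. Write $\phi_\sigma=\sigma^{-d}\phi(\cdot/\sigma)$. Then $\partial_\sigma\phi_\sigma=-\sum_j\partial_j(x_j\phi)_\sigma$, so
$$\boldsymbol\delta=\phi+\sum_j\partial_j\phi^j,\qquad\phi^j=\int_0^1(x_j\phi)_\sigma\,d\sigma.$$
Each $\phi^j$ is integrable and supported in $m^{-1}\mathcal C_i$. Its Fourier transform is $\int_0^1\widehat{x_j\phi}(\sigma\xi)d\sigma=O((1+|\xi|)^{-1})$. The $m$-th convolution power of the identity reads
$$\boldsymbol\delta=\sum_{|\alpha|\le m}\partial^\alpha k_{i\alpha},\qquad\operatorname{supp}k_{i\alpha}\subseteq\mathcal C_i,\qquad|\widehat{k_{i\alpha}}(\xi)|\le C(1+|\xi|)^{-m}.$$
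Hence $\la y,h\ra=\sum_{i,\alpha}\la T_{i\alpha}y,\partial^\alpha(\chi_ih)\ra$ for $h\in C_c^\infty(B_{r+2\e t})$. This gives \eqref{low}.

Now let $h\in C_c^\infty(U_i'\cap B_{r+2\e t})$. By \eqref{inward}, $k_{i\alpha}*h\in C_c^\infty(B_{r+2\e t})$. For $|\alpha'|\le m$, convolution with $\partial^{\alpha'}k_{i\alpha}$ is a bounded operator $V$ on $L^2$. Again by \eqref{inward}, $V(\one_{\{\psi_0\le l\}}h)$ is supported in $\{\psi_0\le l\}$. Therefore
$$\int_{\{\psi_0>l\}}|Vh|^2dx\le C\int_{\{\psi_0>l\}}h^2dx,\qquad l\in\R.$$
On $B_{r+2\e t}$, the weight $\Theta_t^{-2}$ is a positive, continuous, increasing function of $\psi_0$. So it equals $\int\one_{\{\psi_0>l\}}\,\nu(dl)$ for a positive measure $\nu$. Integrating in $l$ gives
$$[k_{i\alpha}*h]_t\le C\|\Theta_t^{-1}h\|.$$
Since $\la T_{i\alpha}y,h\ra=\la y,k_{i\alpha}*h\ra$, this proves \eqref{up}. The same duality, with $\|k_{i\alpha}*h\|_{H^m}\le C\|h\|$, proves \eqref{up0}.
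\end{proof}

\begin{proposition}\label{shift}
Let \eqref{par2} hold and $0\le s<\delta$. Every impulse response on $[s,\delta]$ satisfies
\begin{equation}\label{sh}
\tau|\gamma|_s^2\le C\int_s^\delta\big(|F(t)|_t^2+|w(t)|_t^2\big)dt+C\,\cE_{m,r+3\e\delta}(p_0,p_1).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $w$ is regular and that the equation and its end conditions hold on $B_{5/2}$. The operators $T_{i\alpha}$ commute with $\partial_t$ and $\nabla$. Apply Proposition \ref{apriori} to $T_{i\alpha}w$ on $[s,\delta]$, with $s$ as the origin of time, $\psi=\psi_i$ and $c=r+2\e s$. Then $\bar\rho=r+2\e t-\psi_i$. At time $t$, the set $\{\rho>0\}$ lies in $U_i'\cap B_{r+2\e t}$, and on it $e^{-\tau/\bar\rho}\le\Theta_t$. At time $s$ we have $e^{-\tau/\rho}=\Theta_s$ on $U_i\cap B_{r+2\e s}$. Using \eqref{up}, and applying \eqref{up0} to $p_0,\nabla p_0,p_1$, we obtain
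$$\tau\|\one_{U_i}\Theta_sT_{i\alpha}\gamma\|^2\le C\int_s^\delta\big(|F(t)|_t^2+|w(t)|_t^2\big)dt+C\,\cE_{m,r+2\e\delta}(p_0,p_1).$$
Sum over $i,\alpha$ and use \eqref{low}. This gives \eqref{sh} with the smaller radius $r+2\e\delta$.

In general, mollify the tuple in $x$ at a small scale $\sigma<\e\delta$, and multiply by a cutoff in $C_c^\infty(B_3)$ equal to one on $B_{5/2}$. By \eqref{imp}, the resulting function is regular and satisfies the mollified equation and end conditions on $B_{5/2}$. Its terminal term is at most $\cE_{m,r+3\e\delta}(p_0,p_1)$. The other terms converge as $\sigma\to0$, because $|\cdot|_t$ is bounded by the norm of $L^2(B_2)$.
\end{proof}

\section{Backward Uniqueness and Stability via Lyapunov Operators}

\begin{theorem}\label{main}
Let $T>0$ be arbitrary, and let $y$ be a local solution of \eqref{loc}.

{\rm(i)} Let {\rm(H1)} hold. If $y(T)=y_t(T)=0$ in $O$ almost surely, then for every $t\in[0,T]$, $y(t)=y_t(t)=0$ in $O$ almost surely.

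{\rm(ii)} Let {\rm(H2)} hold. Let $B=B(x_0,R)$ and $B'=B(x_0,2R)$, where $\overline{B(x_0,3R)}\subset O$. There is an integer $N$, depending only on $d$ and $T/R$, such that for every $m\ge1$,
\begin{equation}\label{stab}
\E\Big(\|y(0)\|^2_{H^{1-m-3N}(B)}+\|y_t(0)\|^2_{H^{-m-3N}(B)}\Big)\le C\,\E\Big(\|y(T)\|^2_{H^{1-m}(B')}+\|y_t(T)\|^2_{H^{-m}(B')}\Big).
\end{equation}
The constant $C$ depends only on $d,T,R,m$ and the bounds in {\rm(H2)}.
\end{theorem}

\begin{proof}
The substitution $(t,x)\mapsto(Rt,x_0+Rx)$, with Brownian motion $R^{-1/2}W(Rt)$, multiplies $f$ by $R^2$ and $g$ by $R^{3/2}$. It preserves (H1) and (H2). So we may assume $x_0=0$, $R=1$ and $\overline{B_3}\subset O$. For (i), it suffices to show that the state at time $0$ vanishes on $B_1$, since the ball and the initial time are arbitrary.

\medskip
{\it Step 1: a short interval.} Let \eqref{par2} hold, and consider a time interval of length $\delta$, relabeled as $[0,\delta]$. In case (ii), let $m\ge1$. In case (i), let $m=0$ and assume that the state at time $\delta$ vanishes on $B_{r+3\e\delta}$. Put
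$$\mathcal Z=\E\,\cE_{m,r+3\e\delta}\big(y(\delta),y_t(\delta)\big).$$
Apply Proposition \ref{shift} to the impulse responses of Proposition \ref{reduce}, and integrate in $(s,\omega)$. Use \eqref{bessel} for the seminorm $(\int_0^\delta|\cdot|_t^2dt)^{1/2}$ and for the terminal term, which is zero in case (i). We get
\begin{equation}\label{stoch}
\tau\,\E\int_0^\delta|g(t)|_t^2dt\le C\,\E\int_0^\delta\big(|f(t)|_t^2+|y(t)|_t^2\big)dt+C\mathcal Z.
\end{equation}
In both cases $|f(t)|_t+|y(t)|_t\le C|g(t)|_t$, with $C$ independent of $\tau$. In case (i) this follows from (H1). In case (ii) it follows from \eqref{mult}, with $\beta=a/b$ and $\beta=1/b$.

The left side of \eqref{stoch} is finite. We may therefore fix $\tau$ so large that the integral on the right is absorbed. The second inequality in \eqref{mult} then gives, with norms taken in $H^{-m}(B_{r-\e\delta})$,
\begin{equation}\label{slab}
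\E\int_0^\delta\big(\|y\|^2_{H^{-m}}+\|f\|^2_{H^{-m}}+\|g\|^2_{H^{-m}}\big)dt\le C\mathcal Z.
\end{equation}
Let $\theta(t)$ be a cubic polynomial with $\theta(\delta)=\theta'(\delta)=0$. By \eqref{weak},
$$\theta(0)y_t(0)-\theta'(0)y(0)=\int_0^\delta\big(\theta''y-\theta\Delta y-\theta f\big)dt-\int_0^\delta\theta g\,dW.$$
Take $(\theta(0),\theta'(0))=(1,0)$ and then $(0,1)$. By \eqref{slab} and the It\^o isometry, the mean squares of $y(0)$ and $y_t(0)$ in $H^{-m-2}(B_{r-\e\delta})$ are at most $C\mathcal Z$. Thus
\begin{equation}\label{one}
\E\,\cE_{m+3,\,r-\e\delta}\big(y(0),y_t(0)\big)\le C\,\E\,\cE_{m,\,r+3\e\delta}\big(y(\delta),y_t(\delta)\big).
\end{equation}

{\it Step 2: iteration.} Let $\e=\min\{1,1/(4T)\}$. Choose an integer $N\ge2KT/\e$, and put
$$\delta=T/N,\qquad t_k=k\delta,\qquad r_k=1+4\e t_k\le2,\qquad0\le k\le N.$$
These choices do not depend on $m$. Step 1 applies on $[t_k,t_{k+1}]$ with $r=r_k+\e\delta$, and it passes from $B_{r_{k+1}}$ at time $t_{k+1}$ to $B_{r_k}$ at time $t_k$.

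In case (i), we use $m=0$ each time. Downward induction shows that the state at time $t_k$ vanishes on $B_{r_k}$ for every $k$. In case (ii), we apply \eqref{one} with the indices $m,m+3,\dots,m+3(N-1)$ in turn, which gives \eqref{stab}.
\end{proof}

\section{Null and Approximate Controllability}

We return to system \eqref{sys}. In the first result all three controls are allowed, and $u_3$ may act on the whole boundary.

\begin{theorem}\label{neg}
Let $T>0$, and let $a,b$ be bounded and adapted. Let $O\subseteq G\setminus\overline{G_0}$ be open, and suppose that $1/b$ is bounded on $(0,T)\times O'\times\Omega$ for every compact $O'\subset O$. Suppose $(y_0,y_1)\in L^2(G)\times H^{-1}(G)$ does not vanish identically in $O$.

{\rm(i)} The state $(y_0,y_1)$ is not null controllable.

{\rm(ii)} If $a,b$ also satisfy the smoothness conditions of {\rm(H2)} in $O$, then for every $m\ge1$,
$$\inf_{u_1,u_2,u_3}\E\Big(\|y(T)\|^2_{H^{1-m}(O)}+\|y_t(T)\|^2_{H^{-m}(O)}\Big)>0.$$
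In particular, the state is not approximately null controllable, and \eqref{sys} is not approximately controllable.
\end{theorem}

\begin{proof}
For any controls, $y$ is a local solution in $O$ with $f=ay$ and $g=by$, and (H1) holds. So (i) follows from Theorem \ref{main}(i). For (ii), choose a ball $B$ as in Theorem \ref{main}(ii) on which $(y_0,y_1)$ does not vanish. The left side of \eqref{stab} is then a fixed positive number, and $C$ does not depend on the controls.
\end{proof}

For internal controls, this is the only obstruction that the noise creates. Take $u_3=0$ and the state space $H^1_0(G)\times L^2(G)$. We compare \eqref{sys} with
\begin{equation}\label{det}
\bar y_{tt}=\Delta\bar y+a\bar y+\one_{G_0}\bar u\ \text{ in }(0,T)\times G,\qquad\bar y=0\ \text{ on }(0,T)\times\partial G.
\end{equation}

\begin{theorem}\label{iff}
Let $G_0$ be the interior of its closure. Let $a\in L^\infty((0,T)\times G)$ be deterministic, and let $b=b(x)$ be deterministic and Lipschitz on $\overline G$. For each $T>0$ the following are equivalent:

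{\rm(a)} System \eqref{sys} is null controllable with $u_1$ alone.

{\rm(b)} System \eqref{sys} is null controllable with $u_1$ and $u_2$.

{\rm(c)} One has $b=0$ on $G\setminus G_0$, and \eqref{det} is null controllable.

\noindent If $a,b$ are smooth in $x$, with each $x$-derivative bounded on compact subsets of $G$ uniformly in $t$, then the same equivalences hold for approximate null controllability.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). Taking expectations in \eqref{sys} gives the corresponding property of \eqref{det}. By Theorem \ref{neg}, $b=0$ on $G\setminus\overline{G_0}$. This set is dense in $G\setminus G_0$, so (c) follows.

Assume (c), and first treat null controllability. Let $\bar u$ steer the solution $\bar y$ of \eqref{det} from $(y_0,y_1)$ to zero. We shall remove each wave created by the noise before it leaves $G_0$.

Put $\ell(x)=\min\{1,\operatorname{dist}(x,G\setminus G_0)\}$. Then $|b|\le C\ell$, and so
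$$b=\sum_{j\ge0}b_j,\qquad b_j=b\,\one_{\{2^{-j-1}<\ell\le2^{-j}\}},\qquad|b_j|\le C2^{-j}.$$
Let $\mathcal S(t)=(-\Delta)^{-1/2}\sin(t(-\Delta)^{1/2})$, for the Dirichlet Laplacian in $G$. On $L^2(G)$ we have $\|\mathcal S(t)\|\le t$ and $\|\mathcal S'(t)\|\le1$. Take a smooth function $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. For $0\le s<T$ and $s\le t\le T$, define the operators
$$P(t,s)=\sum_{j\ge0}\chi\Big(\frac{t-s}{\sigma_j(s)}\Big)\mathcal S(t-s)\,b_j,\qquad\sigma_j(s)=\min\{2^{-j-2},T-s\}.$$
Then $P$ is uniformly bounded from $L^2$ to $H^1_0$, and $\partial_tP$ is uniformly bounded on $L^2$. Moreover,
$$P(s,s)=0,\qquad\partial_tP(s,s)=b,\qquad P(T,s)=\partial_tP(T,s)=0.$$
In particular, $\|P(t,s)\|\le C(T-t)$ on $L^2$. Next,
$$\mathcal R(t,s):=\Box P(t,s)=\sum_{j\ge0}\big(\sigma_j^{-2}\chi''\mathcal S+2\sigma_j^{-1}\chi'\mathcal S'\big)b_j.$$
The $j$-th term has norm at most $C2^{-j}\sigma_j^{-1}$ and vanishes for $t-s\ge\sigma_j$. Hence
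\begin{equation}\label{R}
\Big(\int_s^T\|\mathcal R(t,s)\|^2dt\Big)^{1/2}\le C\sum_j2^{-j}\sigma_j(s)^{-1/2}\le C(T-s)^{-1/2}.
\end{equation}
By finite speed of propagation, all functions in the ranges of $P$ and $\mathcal R$ vanish outside $G_0$.

By Picard iteration, the equation
$$y(t)=\bar y(t)+Y(t),\qquad Y(t)=\int_0^tP(t,s)y(s)\,dW(s),$$
has an adapted solution with $\sup_t\E\|y(t)\|^2<\infty$. Since $\|\bar y(t)\|\le C(T-t)$, the bound on $P$ gives $\E\|y(t)\|^2\le C(T-t)^2$. By \eqref{R}, the process
$$U(t)=\int_0^t\mathcal R(t,s)y(s)\,dW(s)$$
belongs to $L^2_\F(0,T;L^2(G))$. The stochastic Fubini theorem gives
$$Y_t(t)=\int_0^t\partial_tP(t,s)y(s)\,dW(s),\qquad dY_t=(\Delta Y+U)\,dt+by\,dW.$$
Thus $y$ solves \eqref{sys} with $u_2=0$ and $u_1=\bar u+U-aY$, because $U$ and $Y$ vanish outside $G_0$. Also $y(T)=y_t(T)=0$. This proves (a).

For approximate null controllability, choose $\bar u$ so that the terminal state of $\bar y$ is small. Repeat the construction with $\sigma_j=\min\{2^{-j-2},\sigma\}$, where $\sigma>0$ is a constant. The left side of \eqref{R} is now bounded in $s$, so the control is admissible. The bounds on $P$ and $\partial_tP$ are uniform in $\sigma$. By Gronwall's inequality, so is the bound on $\E\|y(t)\|^2$. Since $P(T,s)=\partial_tP(T,s)=0$ for $s\le T-\sigma$,
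$$\E\big(\|Y(T)\|^2_{H^1_0}+\|Y_t(T)\|^2\big)\le C\sigma.$$
Taking $\sigma$ small completes the proof.
\end{proof}

\section{Several Illustrative Examples}

\begin{example}[Control on the whole boundary]
Consider $dy_t=\Delta y\,dt+\beta y\,dW$, where $\beta$ is a constant, with a Dirichlet control on all of $\partial G$. For $\beta=0$, every state is null controllable when $T$ is large (\cite{Lions}). For any $\beta\ne0$ and any $T$, Theorem \ref{neg} applies with $O=G$. The only state that can be driven to zero, exactly or approximately, is zero itself.
\end{example}

\begin{example}[Controls missing a small ball]
Let $a=0$ and $b=1$, and let $G_0$ be $G$ with an arbitrarily small closed ball removed. Even with all three controls, \eqref{sys} is neither null nor approximately controllable. If the ball is put back, so that $G_0=G$, then Theorem \ref{iff} gives null controllability in every time with $u_1$ alone.
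\end{example}

\begin{example}[A semilinear equation]
Consider $dy_t=(\Delta y-\sin y+\one_{G_0}u_1)\,dt+y\,dW$. The difference of two solutions, with possibly different initial states and controls, satisfies (H1) in $G\setminus\overline{G_0}$. If their states agree at time $T$ on an open subset of that region, they agree there throughout $[0,T]$. So exact controllability to trajectories fails whenever $G\setminus\overline{G_0}$ is nonempty.
\end{example}

\section{Concluding Remarks}

Multiplicative noise acting outside the control region destroys null controllability of the wave equation. For coefficients smooth in space, it also destroys approximate null controllability. The following points are not settled by our arguments.

\medskip
$\bullet$ Theorem \ref{neg}(ii) uses smoothness of $a$ and $b$ in $x$. We do not know whether approximate null controllability can hold for some merely bounded coefficients with $|b|$ bounded below.

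\medskip
$\bullet$ The proof of \eqref{stab} loses a number of derivatives of order $(T/R)^2$ for large $T/R$. We have not determined the optimal loss.

\medskip
$\bullet$ The principal part is the flat Laplacian. For variable coefficients, the convolutions of Section 5 no longer commute with the equation, and commutator estimates would be needed.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ident}]
All integrals are in $x$. Put $\mathcal L=v_t^2-|\nabla v|^2$. Integration by parts gives
\begin{align*}
\int v_{tt}\vp_tv_t&=\frac d{dt}\int\tfrac12\vp_tv_t^2-\int\tfrac12\vp_{tt}v_t^2,\\
-\int v_{tt}\nabla\vp\cdot\nabla v&=-\frac d{dt}\int v_t\nabla\vp\cdot\nabla v+\int\big(v_t\nabla\vp_t\cdot\nabla v-\tfrac12v_t^2\Delta\vp\big),\\
-\int\Delta v\,\vp_tv_t&=\frac d{dt}\int\tfrac12\vp_t|\nabla v|^2+\int\big(v_t\nabla\vp_t\cdot\nabla v-\tfrac12\vp_{tt}|\nabla v|^2\big),\\
\int\Delta v\,\nabla\vp\cdot\nabla v&=\int\big(\tfrac12|\nabla v|^2\Delta\vp-\nabla^2\vp(\nabla v,\nabla v)\big).
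\end{align*}
Adding these and multiplying by four,
$$4\int\Box v\,Xv=\frac d{dt}\int\Big[2\vp_t\big(v_t^2+|\nabla v|^2\big)-4v_t\nabla\vp\cdot\nabla v\Big]+\int\big(2\mathcal L\,\Box\vp-4\mathcal H\big).$$
In the same way,
\begin{align*}
2\int nv\,\Box v&=\frac d{dt}\int\big(2nvv_t-n_tv^2\big)+\int\big(v^2\Box n-2n\mathcal L\big),\\
4\int qv\,Xv&=\frac d{dt}\int2\vp_tqv^2-2\int\big(Xq+q\Box\vp\big)v^2.
\end{align*}
The left sides of the last three identities, together with $2\int qnv^2$, add up to $2\int Sv\,Av$. Their time derivatives add up to $Q'(t)$, by \eqref{Q}. Since $n-\Box\vp=-2K\kappa$, identity \eqref{id} follows.
\end{proof}

\end{document}
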